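\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\name}{{\sf Otter}\xspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Yside}{\mathcal{Y}}
\newcommand{\Xside}{\mathcal{X}}
\newcommand{\Util}{\mathsf{Util}}
\newcommand{\DSW}{\mathsf{DSW}}

\title{A Short Proof of \name's MEV Resilience via Netting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\name, due to Shi, Zhang, Chung, and Li, is a batch automated market maker
in which no user or block builder gains from misreporting or from injecting
sybil bids in either trading direction. The original proof uses an integral
formula for optimal welfare, submodularity, a curve-shift lemma, and a case
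analysis over which side of the market dominates before and after a
deviation.

We prove the same theorem, under the same assumptions, without these
ingredients. One application of concavity bounds the total payment to any
set of same-direction bids. Subtracting a deviator's sales in one direction
from its sales in the other then gives an allocation that was already
available under truthful reporting, and incentive compatibility follows from
a single chain of inequalities. We also include short proofs of the welfare
and running-time guarantees.
\end{abstract}

\section{Introduction}

A block builder can often profit at traders' expense by reordering their
transactions and adding its own. This profit is known as miner extractable
value (MEV). Automated market makers (AMMs) are a frequent target. An AMM
holds a pool of two tokens, $X$ and $Y$, and trades along a public curve, so
anyone who sees a pending order can predict how it will move the price.

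Shi, Zhang, Chung, and Li~\cite{otter} showed how to remove this profit when
bids cannot be censored and leftover tokens may be redistributed outside the
batch. Their mechanism, \name, fills the smaller side of the market at the
initial price and runs a VCG auction~\cite{vickrey,clarke,groves} on the
larger side. The difficulty in analyzing it is that one player may bid on
both sides under many names. Such a player can change the curve on which the
auction is run, and can even change which side is auctioned.

\subsection{Our Results and Contributions}

We give a simpler, self-contained proof of their main result.

\begin{theorem}[Shi et al.~\cite{otter}]
\label{thm:intro}
Assume censorship resilience and uncongested block space, and allow surplus
redistribution. In \name, honest behavior is a dominant strategy for users
and for a builder with or without its own demand. The mechanism maximizes
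welfare among natural mechanisms, and it processes $n$ bids in $O(n\log n)$
operations.
\end{theorem}

The formal main theorem is Theorem~\ref{thm:main}, which also covers
individual rationality, feasibility, and Pareto optimality. The welfare and
running-time claims are Theorem~\ref{thm:sw} and Fact~\ref{fct:time}. Our
incentive proof has three steps.

\begin{enumerate}[leftmargin=6mm,itemsep=2pt]
\item {\bf One payment bound.}
In the one-sided auction, a set of bids is paid at most the VCG price of its
combined sale. We prove this by interpolating between two allocations. The
same bound gives feasibility.

\item {\bf One description of both sides.}
The smaller side also receives a VCG outcome, so the bound applies to
whichever side a player is on.

\item {\bf Netting.}
Choose units in which the initial price is $1$. Suppose that the identities
of a seller of $Y$ sell $S_Y$ units of $Y$ and $S_X$ units of $X$. Return
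to the truthful profile, let this user sell $S_Y-S_X$, and let the other
sellers of $Y$ sell what they sold under the deviation. The truthful auction
chose an allocation at least as good as this one, and that inequality shows
that the deviation does not pay.
\end{enumerate}

\subsection{Comparison with the Existing Proof}

The incentive proof of Shi et al.~\cite[Sections 3 and 5]{otter} first
writes optimal welfare as an integral over price levels. From this formula
it derives submodularity, and then sybil-proofness of the one-sided auction.
A second use of the formula gives a curve-shift lemma, which compares a
seller's marginal contributions on two different curves. Finally, three
cases for the truthful utility are compared with two cases for the
deviation, with a separate estimate for deviations that turn the user's side
from dominant to minority.

We need no integral formula, submodularity, one-sided incentive theorem, or
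curve-shift lemma, and our incentive argument never asks which side
dominates. The saving comes from carrying the realized allocation back to
the truthful profile \emph{before} optimizing. Marginal contributions on
different curves then never have to be compared.

We keep several elementary steps from~\cite{otter} and reprove them here:
the bounds on a single payment, the fact that the dominant side covers the
minority side, and the algorithm. Our welfare proof is a condensed version
of theirs. The proportional weights in Lemma~\ref{lem:pay} extend their
feasibility argument, which treats the set of all bids.

\subsection{Additional Related Work}

\paragraph{AMM mechanism design.}
The batch model and matching at the initial price go back to Chan, Wu, and
Shi~\cite{cws}; see also Li, Shi, and Zhang~\cite{trilemma}. Two later
papers~\cite{tight,clinch} prove incentive compatibility for other two-sided
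mechanisms, which redistribute no surplus and face restricted strategy
spaces. The observation that a truthful minority bid may be evaluated as if
its side were auctioned appears in~\cite{otter} and~\cite{tight}. We apply
it to deviating profiles as well. Both papers also use the initial price to
bound a player's net trade, as we do in~\eqref{eq:net}. We know of no proof
of Theorem~\ref{thm:main} other than the original one.

\paragraph{Sybil bids in VCG auctions.}
Inequality~\eqref{eq:subs} below is the seller form of the ``buyers are
substitutes'' condition of Bikhchandani and Ostroy~\cite{bo}. The use of
such conditions to exclude sybil bids is due to Yokoo, Sakurai, and
Matsubara~\cite{ysm}; see also Ausubel and Milgrom~\cite{am} and Day and
Milgrom~\cite{dm}. Our proof of Pareto optimality is the textbook price
argument for the first welfare theorem. No result from these works is
assumed.

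\section{Model}
\label{sec:model}

We use the model of~\cite{otter}.

\paragraph{Orders.}
A sell-$Y$ bid $i\in\Yside$ reports an ask $v_i\ge0$, in $X$ per $Y$, and a
budget $q_i\ge0$. It sells $y_i\in[0,q_i]$ units of $Y$ and receives $x_i$
units of $X$. A sell-$X$ bid $j\in\Xside$ reports an ask $u_j\ge0$, in $Y$
per $X$, and a budget $r_j\ge0$. It sells $x_j\in[0,r_j]$ and receives
$y_j$. A \emph{profile} is a finite collection of bids. We write
\[
  Q_Y:=\sum_{i\in\Yside}y_i,\qquad Q_X:=\sum_{j\in\Xside}x_j
\]
for the total sales of the two sides.

\subsection{Strategy Space and Utility}

A user may submit any finite collection of bids, with any directions, asks,
and budgets. Suppose that its bids together sell $S_X,S_Y$ and receive
$R_X,R_Y$ units of the two tokens. Put $\Delta_X:=R_X-S_X$ and
$\Delta_Y:=R_Y-S_Y$. A sell-$Y$ user of true type $(v,q)\in\R_{\ge0}^2$ has
utility
\[
  \Util:=
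  \begin{cases}
    -\infty & \text{if $-\Delta_Y>q$, or if $\Delta_Y>0$ and $\Delta_X<0$,}\\
    \Delta_X+v\Delta_Y & \text{otherwise.}
  \end{cases}
\]
For a sell-$X$ user of type $(u,r)$, exchange the two tokens. The builder
has the same strategies and utility, and may also reorder the bids. It
cannot censor bids and receives no fee. A builder without demand has true
budget zero.

\subsection{The Pricing Curve}

The pool has reserves $x_0,y_0>0$. On receiving a signed amount $t$ of $Y$,
it releases $F(t)$ units of $X$. Here
$F:(-\widehat y,\infty)\to(-\infty,x_0)$ for some $0<\widehat y\le y_0$, and
\begin{enumerate}[label=(A\arabic*),leftmargin=3em,itemsep=1pt]
\item $F(0)=0$;
\item $F$ is concave, continuous, and strictly increasing;
\item $\sigma_0:=F'(0)$ exists and lies in $(0,\infty)$;
\item $F(t)\to-\infty$ as $t\downarrow-\widehat y$.
\end{enumerate}
The curve $H(x):=-F^{-1}(-x)$, defined for $x>-\sup F$, describes the same
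pool with the tokens exchanged. It satisfies the corresponding four
conditions, with slope $\rho_0:=1/\sigma_0$ at zero. The model is therefore
symmetric in $X$ and $Y$. A sell-$Y$ bid is \emph{eligible} if
$v_i\le\sigma_0$, and a sell-$X$ bid is eligible if $u_j\le\rho_0$.

\subsection{Desired Properties}

\begin{enumerate}[label=(\arabic*),leftmargin=8mm,itemsep=2pt]
\item {\bf Individual rationality.} Truthful users have nonnegative utility.
\item {\bf Feasibility.} The tokens sold by the bids, together with a trade
along the curve, fund all payments. Any remainder is redistributed outside
the batch.
\item {\bf User incentive compatibility (UIC).} Whatever the other bids are,
no strategy gives a user more utility than one truthful bid.
\item {\bf Strategy-proofness for the builder(-as-user).} The same holds for
the builder, with or without demand.
\item {\bf Pareto optimality for eligible users.} After a truthful
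execution, no set of eligible users can make further trades, with each other
or with the pool, so that one of them gains and none loses. Utility is
evaluated on each user's overall net trade.
\end{enumerate}
Shi et al.\ state (5) as two conditions, one for trades within a group and
one for a single user trading with the pool. Our version contains both.

\section{Warmup: The One-Sided VCG Auction}
\label{sec:one}

Let $G:[0,\infty)\to\R$ be continuous and concave with $G(0)=0$, and
consider only sell-$Y$ bids. An \emph{allocation} is a vector $a$ with
$0\le a_i\le q_i$. Its total is $|a|:=\sum_i a_i$, and its welfare is
\[
  w(a):=G(|a|)-\sum_i v_ia_i .
\]
Let $W$ be the maximum of $w$. For $I\subseteq\Yside$, let $W_{-I}$ be the
maximum over allocations that vanish on $I$, and put $W_{-i}:=W_{-\{i\}}$.
The \emph{VCG auction on $G$} selects a maximizer $y$ of largest total,
breaks any remaining ties arbitrarily, and pays
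\begin{equation}
  x_i=v_iy_i+W-W_{-i}.
  \label{eq:vcg}
\end{equation}

\subsection{Payment Bounds}

\begin{lemma}[Payment bounds]
\label{lem:pay}
Let $y$ be any maximizer of $w$, let $Q:=|y|$, and define payments
by~\eqref{eq:vcg}. Then:
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.5em,itemsep=1pt]
\item $v_iy_i\le x_i\le G(Q)-G(Q-y_i)$ for every bid $i$;
\item $\sum_{i\in I}x_i\le G(Q)-\sum_{k\notin I}v_ky_k-W_{-I}$ for every set
$I$ of bids.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $W_{-i}$ is at most $W$ and at least the welfare of
$y$ with its $i$th coordinate set to zero. By~\eqref{eq:vcg}, part (b) says
that
\begin{equation}
  \sum_{i\in I}(W-W_{-i})\le W-W_{-I}.
  \label{eq:subs}
\end{equation}
If $y$ vanishes on $I$, both sides are zero. Otherwise let $a$ attain
$W_{-I}$, and put $\lambda_i:=y_i/\sum_{k\in I}y_k$ for $i\in I$. Form an
allocation $a^i$ from $y$ by removing bid $i$ and moving the bids outside
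$I$ a fraction $\lambda_i$ of the way toward $a$:
\[
  a^i_k:=
  \begin{cases}
    0 & k=i,\\
    y_k & k\in I\setminus\{i\},\\
    (1-\lambda_i)y_k+\lambda_ia_k & k\notin I.
  \end{cases}
\]
Then $|a^i|=(1-\lambda_i)Q+\lambda_i|a|$, so concavity of $G$ gives
\[
  W-W_{-i}\le w(y)-w(a^i)
  \le\lambda_i\bigl(G(Q)-G(|a|)\bigr)-\sum_k v_k(y_k-a^i_k).
\]
Sum over $i\in I$. Since $\sum_i\lambda_i=1$ and $\sum_i(y-a^i)=y-a$, the
right-hand sides add up to $w(y)-w(a)=W-W_{-I}$.
\end{proof}

\subsection{Efficient Implementation}

This subsection is needed only for the running-time claim. As
in~\cite{otter}, we break ties by a fixed priority order. We charge unit
cost for arithmetic, comparisons, evaluating the curve, and computing the
largest maximizer $\tau_G(v,b)$ of $G(t)-vt$ on $[0,b]$.

\begin{fact}
\label{fct:time}
The VCG auction on $n$ bids can be computed in $O(n\log n)$ operations.
\end{fact}

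\begin{proof}
Sort the bids by ask and then by priority. Compute
$B_k:=\sum_{i\le k}q_i$, $C_k:=\sum_{i\le k}v_iq_i$, and
$\tau_k:=\tau_G(v_k,B_n)$. On $[0,B_n]$, the concave function $G(t)-v_kt$ is
nondecreasing up to $\tau_k$ and strictly decreasing afterward. A larger ask
preserves this strict decrease, so $\tau_1\ge\dots\ge\tau_n$.

A cheapest allocation of total $t$ fills the bids in order. For
$t\in[B_{k-1},B_k]$, its welfare is $G(t)-C_{k-1}-v_k(t-B_{k-1})$. Let $k$
be the first index with $B_k>\tau_k$. Then this welfare is nondecreasing up
to $\max\{B_{k-1},\tau_k\}$ and strictly decreasing afterward. If there is
no such index, it is nondecreasing throughout. One binary search for $k$
thus yields $W$ and the largest optimal total, which determines $y$. To
obtain $W_{-i}$, repeat the search with the same $\tau_k$, subtracting $q_i$
from $B_k$ and $v_iq_i$ from $C_k$ whenever an index $k\ge i$ is read. There
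are $n+1$ searches in all.
\end{proof}

\section{The Full Two-Sided Mechanism}
\label{sec:mech}

Let $D_Y$ and $D_X$ be the total budgets of the eligible sell-$Y$ and
sell-$X$ bids. The sell-$Y$ side is \emph{dominant} if $D_Y\ge\rho_0D_X$,
and the sell-$X$ side is dominant otherwise. The other side is the
\emph{minority}. For $M\ge0$, define the concave curve
\[
  G_M(t):=
  \begin{cases}
    \sigma_0t & 0\le t\le M,\\
    \sigma_0M+F(t-M) & t\ge M.
  \end{cases}
\]

\paragraph{Description of \name.}
Suppose that the sell-$Y$ side is dominant. Each eligible sell-$X$ bid sells
its whole budget at the price $\rho_0$, and the other sell-$X$ bids sell and
receive nothing. The sell-$Y$ bids enter the VCG auction on
$G:=G_{\rho_0D_X}$. The remaining $Q_Y-\rho_0Q_X$ units of $Y$ go to the
pool. If the sell-$X$ side is dominant, exchange the tokens and use $H$ in
place of $F$.

Fact~\ref{fct:time} gives the running time, since the operations on $G_M$
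reduce to those on $F$: the point $\tau_{G_M}(v,b)$ is $0$ if $v>\sigma_0$,
and is $\min\{b,M\}+\tau_F(v,\max\{b-M,0\})$ otherwise.

The outcome is \emph{well-formed} if every sell-$Y$ bid satisfies
$0\le y_i\le q_i$ and $0\le x_i\le G(Q_Y)-G(Q_Y-y_i)\le\sigma_0y_i$, and
symmetrically for sell-$X$ bids.

\begin{theorem}[Main theorem of~\cite{otter}]
\label{thm:main}
Under \textnormal{(A1)--(A4)}, \name is well-formed, individually rational,
feasible, UIC, strategy-proof for the builder(-as-user), and Pareto optimal
for eligible users.
\end{theorem}

\section{Proofs for the Two-Sided Mechanism}
\label{sec:proofs}

From now on, we rescale the unit of $Y$ so that $\sigma_0=\rho_0=1$. This
multiplies each utility and welfare function by a positive constant and
does not change the trades. We can then write
\[
  G_M(t)=t-c(t-M),
\]
where $c(s):=s-F(s)$ for $s\ge0$ and $c(s):=0$ for $s\le0$. The function $c$
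is nondecreasing, because $F$ has slope at most $1$ on $[0,\infty)$. Three
properties follow at once:
\begin{enumerate}[label=(G\arabic*),leftmargin=3em,itemsep=1pt]
\item $G_M$ has slope at most $1$, and $G_M(t)=t$ for $t\le M$;
\item $G_M(t)$ is nondecreasing in $M$;
\item $G_M(t)-s=G_{M-s}(t-s)$ for $0\le s\le\min\{M,t\}$.
\end{enumerate}

At every profile, whichever side dominates, define $w$, $W$, and $W_{-I}$
from the sell-$Y$ bids and the curve $G=G_{D_X}$.

\begin{lemma}[Both sides receive VCG outcomes]
\label{lem:both}
At every profile, the following statements hold, as do their counterparts
with the tokens exchanged.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.5em,itemsep=1pt]
\item The sell-$Y$ allocation maximizes $w$, and its payments are given
by~\eqref{eq:vcg}.
\item Every sell-$Y$ bid has $v_iy_i\le x_i\le G(Q_Y)-G(Q_Y-y_i)\le y_i$. In
particular, ineligible bids sell and receive nothing.
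\item The dominant side sells at least as much as the minority side, and
$G(Q_Y)=G_{Q_X}(Q_Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use only that the dominant side has weakly larger eligible budget, so
each argument also applies with the tokens exchanged.

(a) For a dominant side this is the definition. For a minority side we have
$D_Y\le D_X$. By (G1),
\[
  w(a)\le\sum_i(1-v_i)a_i\le\sum_{i\text{ eligible}}(1-v_i)q_i ,
\]
with equality when exactly the eligible bids are filled. The same is true
after deleting any bid. Hence $W-W_{-i}=(1-v_i)y_i$, and~\eqref{eq:vcg}
gives $x_i=y_i$, which is what \name pays.

(b) Combine (a), Lemma~\ref{lem:pay}(a), and (G1).

(c) Suppose that sell-$Y$ is dominant, so that $Q_X=D_X\le D_Y$. If
$Q_Y<D_X$, some eligible bid has unused budget. Raising its sale slightly
would increase the total without lowering $w$, contrary to the allocation
rule. Thus $Q_Y\ge Q_X$, and the identity holds because $Q_X=D_X$. If
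sell-$X$ is dominant, the same argument and (b) give $Q_Y\le Q_X\le D_X$, so
both sides of the identity equal $Q_Y$.
\end{proof}

Together with Lemma~\ref{lem:pay}(b), this shows that at every profile and
for every $I\subseteq\Yside$,
\begin{equation}
  \sum_{i\in I}x_i\le
  G_{Q_X}(Q_Y)-\sum_{k\in\Yside\setminus I}v_ky_k-W_{-I}.
  \label{eq:group}
\end{equation}

\subsection{Well-Formedness, Individual Rationality, and Feasibility}

Budgets are respected by construction, so Lemma~\ref{lem:both}(b) gives
well-formedness and individual rationality. For feasibility, assume by
symmetry that sell-$Y$ is dominant. The sell-$X$ bids are owed $Q_X\le Q_Y$
units of $Y$. Sending the other $Q_Y-Q_X$ units to the pool makes
$Q_X+F(Q_Y-Q_X)=G_{Q_X}(Q_Y)$ units of $X$ available. This covers the
sell-$Y$ payments, by~\eqref{eq:group} with $I=\Yside$ and $W_{-\Yside}=0$.

\subsection{Pareto Optimality for Eligible Users}

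Assume again that sell-$Y$ is dominant, and put $t:=Q_Y-Q_X\ge0$. The
one-sided slopes of $G$ at $Q_Y$ are $F'_-(t)$ and $F'_+(t)$, where we use
(A3) if $t=0$. Welfare cannot be raised by decreasing one sale, increasing
one sale, or moving volume between two bids. Hence
$p:=\max\bigl(\{F'_+(t)\}\cup\{v_i:i\in\Yside,\ y_i>0\}\bigr)$ satisfies
\begin{equation}
  0<F'_+(t)\le p\le F'_-(t)\le1,\qquad
  y_i>0\Rightarrow v_i\le p,\qquad
  y_i<q_i\Rightarrow v_i\ge p .
  \label{eq:price}
\end{equation}

Call $\delta_X+p\delta_Y$ the \emph{value} of a change $(\delta_X,\delta_Y)$
in holdings. Trades among users have total value zero. Trades with the pool
have value at most zero, since $F(t+s)-F(t)\le ps$ for either sign of $s$.
It therefore suffices to show that a change which raises an eligible user's
utility by $g\ge0$ has nonnegative value, and positive value if $g>0$.

An eligible sell-$X$ user has exhausted its budget, so $\delta_X\ge0$. As
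$pu_j\le1$, the value is at least $p(u_j\delta_X+\delta_Y)=pg$. For a
sell-$Y$ user the value is $g+(p-v_i)\delta_Y$, and $\delta_Y<0$ requires
$y_i<q_i$. By~\eqref{eq:price}, the value is at least $g$ unless
$\delta_Y>0$ and $y_i=0$. In that case $x_i=0$, so finite utility forces
$\delta_X\ge0$, and the value is positive.

\subsection{Incentive Compatibility}
\label{sec:ic}

By symmetry, consider a sell-$Y$ user of type $(v,q)$. Fix everyone else's
bids. Let $O$ be their set of sell-$Y$ bids, and let $D$ be their total
eligible sell-$X$ budget. On the curve $G_D$, let $W^{\rm oth}$ be the
optimal welfare of $O$, and let $W^{\rm tr}$ be that of $O$ together with
the bid $(v,q)$. By Lemma~\ref{lem:both}(a), the truthful utility is
$W^{\rm tr}-W^{\rm oth}\ge0$.

Now take any deviation. We may assume that its utility $\Util$ is positive.
All remaining notation refers to the deviating profile, in which the user's
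sell-$Y$ bids form the set $I=\Yside\setminus O$. Define the \emph{netted
sale}
\[
  z:=S_Y-S_X .
\]

\paragraph{The netted sale fits the true budget.}
Lemma~\ref{lem:both}(b) gives $R_X\le S_Y$ and $R_Y\le S_X$, that is,
\begin{equation}
  \Delta_X\le z\le-\Delta_Y .
  \label{eq:net}
\end{equation}
Finite utility requires $-\Delta_Y\le q$. Also $\Delta_X\ge0$, since
$\Delta_X<0$ gives utility $-\infty$ if $\Delta_Y>0$ and negative utility
otherwise. Hence $0\le z\le q$, and $(z,(y_k)_{k\in O})$ is an allocation
for the truthful profile.

\paragraph{Comparison with the truthful outcome.}
The other users sell $Q_X-S_X\le D$ units of $X$, since only eligible bids
trade. Moreover $D_X\ge D$, so $W_{-I}\ge W^{\rm oth}$ by (G2). Therefore
\begin{align*}
  \Util
  &\le R_X-S_X-vz
    &&\text{by \eqref{eq:net}}\\
  &\le G_{Q_X}(Q_Y)-S_X-vz-\sum_{k\in O}v_ky_k-W_{-I}
    &&\text{by \eqref{eq:group}}\\
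  &\le G_D\Bigl(z+\sum_{k\in O}y_k\Bigr)-vz-\sum_{k\in O}v_ky_k-W^{\rm oth}
    &&\text{by (G3) with $s=S_X$, and (G2)}\\
  &\le W^{\rm tr}-W^{\rm oth}
    &&\text{by the definition of $W^{\rm tr}$.}
\end{align*}
This proves UIC.

\paragraph{The builder.}
The order of the bids could affect at most the breaking of ties. The bound
just proved holds however ties are broken, and the truthful utility does not
depend on them. So the builder has no profitable deviation either. For a
builder without demand, $q=0$ and the bound is zero, which it obtains by not
bidding. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Social Welfare Maximization}
\label{sec:sw}

Following~\cite{otter}, call a deterministic feasible mechanism
\emph{natural} if ineligible bids sell and receive nothing, and the pool's
net intake of the dominant side's token is nonnegative. By concavity, the
marginal price then moves weakly against the dominant side. \name is natural
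by Lemma~\ref{lem:both}. When sell-$Y$ is dominant, the \emph{dominant-side
welfare} of an outcome with $Q_Y\ge Q_X$ is, in our units,
\[
  \DSW:=Q_X+F(Q_Y-Q_X)-\sum_{i\in\Yside}v_iy_i
       =G_{Q_X}(Q_Y)-\sum_{i\in\Yside}v_iy_i .
\]
The definition is symmetric when sell-$X$ is dominant.

\begin{theorem}[Welfare maximality~\cite{otter}]
\label{thm:sw}
Consider a natural UIC mechanism under which no truthful eligible user can
gain by selling more to the pool (as Pareto optimality requires). At every
truthful profile, each minority user has the same utility as under \name,
and $\DSW$ is defined and is at most its value under \name.
\end{theorem}

\begin{proof}
Assume that sell-$Y$ is dominant. Ineligible users have utility zero under
both mechanisms. Take an eligible sell-$X$ user with budget $r$, and let
$x(u)$ and $U(u)$ be its sale and truthful utility as its ask $u$ varies.
For $u<1$, sell-$Y$ remains dominant, so the pool receives some $t\ge0$
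units of $Y$. The pool then buys $X$ at the marginal price
$1/F'_-(t)\ge1>u$, which forces $x(u)=r$.

UIC gives $U(u)\ge U(u')+(u'-u)x(u')$ for all $u,u'\ge0$. Thus $U$ is
$r$-Lipschitz and has slope $-r$ on $[0,1)$. It vanishes on $(1,\infty)$, so
$U(u)=(1-u)r$ for $u\le1$, as under \name. Since $(1-u)r=(1-u)x(u)$, the
user is paid exactly $x(u)$.

The minority side therefore receives $Q_X$ units of $Y$. The pool supplies
no $Y$, so $Q_Y\ge Q_X$. Finally, $Q_X\le D_X$ and (G2) give
$\DSW\le w(y)\le W$. By Lemma~\ref{lem:both}(a) and (c), \name attains $W$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:sw}, together with Fact~\ref{fct:time},
prove Theorem~\ref{thm:intro}.

\end{document}
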